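# A short proof that topological amenability is Johnson amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirkovskii and Piszczek proved that a complete barrelled DF-algebra is topologically amenable if and only if its continuous derivations into dual bimodules are inner. We prove this theorem, together with its Fréchet counterpart, in three short steps based on the Hahn–Banach theorem. No resolutions or derived functors are used. We also give a short proof, for all orders at once, of their classification of topologically amenable Köthe co-echelon algebras.

## 1. Introduction

Let $\mathsf C$ be either the class of Fréchet spaces or the class of complete barrelled DF-spaces, over $\mathbb C$. Both classes contain the Banach spaces and are closed under finite direct sums, complemented subspaces and the completed projective tensor product $\widehat\otimes$ [8, §§27.1, 29.5, 41.4]. These standard facts are also the starting point of [11].

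Unless stated otherwise, algebras and modules belong to $\mathsf C$, and their products and actions are jointly continuous. Algebras need not be unital. We write $A_+$ for the unitization of $A$ and put $A^e=A_+\widehat\otimes A_+^{\rm op}$. Duals carry the strong topology.

An *admissible pair* $Y\subset Z$ consists of an $A$-bimodule $Z$ and a sub-bimodule $Y$ that is complemented as a locally convex space. Following [11], $A$ is *topologically amenable* if, for every admissible pair, the sequence
$$0\to Y\widehat\otimes_{A^e}A_+\to Z\widehat\otimes_{A^e}A_+\to (Z/Y)\widehat\otimes_{A^e}A_+\to0$$
is strictly exact. This means that its two middle maps form a kernel–cokernel pair in the category of complete locally convex spaces.

**Theorem A** ([11, Theorem 3.18]). *An algebra $A$ in $\mathsf C$ is topologically amenable if and only if, for every $A$-bimodule $X$ in $\mathsf C$, every continuous derivation $A\to X'$ is inner.*

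**Previous work.** The condition on derivations is Johnson's [7]. The equivalence is due to Helemskii and Sheinberg [6] for Banach algebras, to Pirkovskii [10] for Fréchet algebras, and to Pirkovskii and Piszczek [11] for DF-algebras. The proof in [11] is the only one I know that covers the DF case. It uses:

- Ext groups with coefficients outside $\mathsf C$, and the criterion for exactness of a Hom functor in terms of Ext;
- the identification of Hochschild cohomology with Ext;
- exponential laws for module tensor products [11, 3.6–3.10];
- a symmetry theorem for Ext, proved with projective resolutions [11, 3.11];
- Palamodov's criterion for strict exactness.

**What is new.** The contribution of this paper is the proofs. Our proof of Theorem A does without the machinery just listed. Beyond the closure properties of $\mathsf C$, it needs only Hahn–Banach and the classical joint continuity lemma recalled below. Topological amenability amounts to an extension property for seminorms that vanish on commutators. To extend such a seminorm, it suffices to extend one functional: evaluation against the dual Banach space of the seminorm.

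For Köthe co-echelon algebras, one explicit derivation replaces the complementation, open mapping and nuclearity arguments of [11, 4.1–4.3]. It also covers the orders $0$ and $\infty$.

**Borrowed ideas.** Characterizations of amenability by extension of functionals go back to Bunce [3] for C\*-algebras and Lau [9] for Banach algebras, and Step 1 below is the classical argument. Curtis and Loy [4] treated Banach amenability without homological machinery. Tensoring with an auxiliary Banach space also occurs in [11], where $\ell_1(S)$ is combined with Palamodov's criterion. Step 3 uses the standard free cover of a left module.

## 2. Unwinding the definitions

**Lemma 1** (classical). *Let $F$ and $G$ be both Fréchet spaces or both barrelled DF-spaces. Every separately continuous bilinear map $\beta$ from $F\times G$ to a locally convex space is continuous.*

*Proof.* The Fréchet case is the usual consequence of Banach–Steinhaus [8, §40.2]. In the DF case, due to Grothendieck, write $F=\bigcup F_n$ and $G=\bigcup G_n$ as increasing unions of bounded sets. Recall that a finite lower semicontinuous seminorm on a barrelled space is continuous.

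Fix a continuous seminorm $\|\cdot\|$ on the target. Each seminorm $s_n(x)=\sup_{y\in G_n}\|\beta(x,y)\|$ is continuous, so we can choose $\varepsilon_n>0$ with $\varepsilon_ns_n\le1$ on $F_n$. The seminorms
$$s(x)=\sup_n\varepsilon_ns_n(x),\qquad t(y)=\sup_{s(x)\le1}\|\beta(x,y)\|$$
are finite and lower semicontinuous, hence continuous. They satisfy $\|\beta(x,y)\|\le s(x)t(y)$. ∎

Write $[a,x]=ax-xa$. By Lemma 1, a continuous derivation $A\to X'$ is the same as a continuous bilinear form $D$ on $A\times X$ with
$$D(ab,x)=D(a,bx)+D(b,xa).\tag{1}$$
It is inner exactly when $D(a,x)=h([a,x])$ for some $h\in X'$.

Call a linear map or a seminorm on a bimodule *tracial* if it is continuous and vanishes on all commutators $[a,x]$. A *trace* is a tracial linear functional.

**Lemma 2.** *$A$ is topologically amenable if and only if the following holds.*

**(S)** *For every admissible pair $Y\subset Z$ and every tracial seminorm $s$ on $Y$, there is a tracial seminorm $t$ on $Z$ with $s\le t|_Y$.*

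*Proof.* Let $Z_\natural$ be the completion of the quotient of $Z$ by the closed span of the commutators. Continuous linear maps from $Z_\natural$ to a complete space correspond to tracial maps on $Z$.

The space $Z\widehat\otimes_{A^e}A_+$ has the same universal property. Indeed, maps out of it correspond to continuous bilinear maps $\beta$ with $\beta(bza,c)=\beta(z,acb)$ for $a,b,c\in A_+$. These are exactly the maps $\beta(z,c)=T(zc)$ with $T=\beta(\cdot,1)$ tracial. So the sequence in the definition is
$$0\to Y_\natural\xrightarrow{\,j\,}Z_\natural\to(Z/Y)_\natural\to0.$$

Tracial maps on $Z$ that vanish on $Y$ are the same as tracial maps on $Z/Y$. Hence $(Z/Y)_\natural$ is always the cokernel of $j$. The kernel of this cokernel is the closure of the range of $j$. Since $Y_\natural$ is complete, strict exactness therefore says just that $j$ is a topological embedding. This is (S), because continuous seminorms on $Y_\natural$ and $Z_\natural$ correspond to tracial seminorms on $Y$ and $Z$. ∎

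We will let $A$ act on a projective tensor product through one of its factors. Such an action is jointly continuous: an estimate $s_1(ay)\le s_2(a)s_3(y)$ gives $(t\otimes s_1)(au)\le s_2(a)\,(t\otimes s_3)(u)$ for the projective seminorms.

## 3. Proof of Theorem A

Consider two further conditions.

**(J)** Every continuous derivation from $A$ into the dual of a bimodule is inner.

**(T)** For every admissible pair $Y\subset Z$, every trace on $Y$ extends to a trace on $Z$.

By Lemma 2, it suffices to prove (J) ⇒ (T) ⇒ (S) ⇒ (J).

**Step 1: (J) ⇒ (T).** Extend the given trace on $Y$ to any $g\in Z'$. The formula
$$D(a,z+Y)=g([a,z])$$
defines a continuous bilinear form on $A\times Z/Y$. It satisfies (1), since $[ab,z]=[a,bz]+[b,za]$. By (J), there is $h\in Z'$ vanishing on $Y$ such that $g([a,z])=h([a,z])$ for all $a$ and $z$. Then $g-h$ is the required trace.

**Step 2: (T) ⇒ (S).** Let $s$ be a tracial seminorm on $Y$, and let $E$ be the Banach space dual to the seminormed space $(Y,s)$. With $A$ acting on the second factor, $E\widehat\otimes Y\subset E\widehat\otimes Z$ is an admissible pair: if $P\colon Z\to Y$ is a continuous projection, then $\mathrm{id}\otimes P$ is a left inverse of the canonical map.

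Every $e\in E$ is a trace on $Y$, and $|e(y)|\le\|e\|s(y)$. Thus evaluation $e\otimes y\mapsto e(y)$ is a trace on $E\widehat\otimes Y$. By (T), it extends to a trace $g$ on $E\widehat\otimes Z$. Put
$$t(z)=\sup_{\|e\|\le1}|g(e\otimes z)|.$$
This seminorm is continuous because $g$ is. It vanishes on commutators because $e\otimes[a,z]=[a,e\otimes z]$. Finally, $t|_Y=s$ by Hahn–Banach.

**Step 3: (S) ⇒ (J).** Let $D$ be a continuous bilinear form on $A\times X$ satisfying (1). Set $D(1,x)=0$, so that (1) holds on $A_+$. Make $Z=A_+\widehat\otimes X$ a bimodule, with $A$ acting on the left of $A_+$ and on the right of $X$. Define continuous linear maps $\mu\colon Z\to X$ and $f\colon Z\to\mathbb C$ by
$$\mu(b\otimes x)=bx,\qquad f(b\otimes x)=D(b,x).$$
The bimodule map $\mu$ has the continuous linear section $x\mapsto1\otimes x$. So $Y=\ker\mu\subset Z$ is an admissible pair. Identity (1) says that
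$$f([a,z])=D(a,\mu z)\tag{2}$$
for $z=b\otimes x$, and hence for all $z\in Z$.

By (2), $|f|$ is a tracial seminorm on $Y$. By (S), it is dominated there by a tracial seminorm $t$ on $Z$. Hahn–Banach extends $f|_Y$ to a functional $g$ on $Z$ with $|g|\le t$, so $g$ is a trace. Since $f-g$ vanishes on $\ker\mu$, it equals $h\circ\mu$, where $h(x)=(f-g)(1\otimes x)$ is continuous. Now
$$D(a,\mu z)=(f-g)([a,z])=h([a,\mu z]).$$
As $\mu$ is onto, $D$ is inner. This proves Theorem A. ∎

**Remark 1.** Lemma 1 served only to make derivations jointly continuous as bilinear forms. If (J) is stated for such derivations, the same proof works with $\mathsf C$ equal to the class of all complete locally convex spaces.

**Remark 2.** The argument also gives the flatness criterion for an arbitrary left module $M$. For a right module $Y$, we have $(M\widehat\otimes Y)_\natural=Y\widehat\otimes_AM$. By Lemma 1, traces on $M\widehat\otimes Y$ are the continuous module maps $Y\to M'$. Pairs of the form $M\widehat\otimes Y\subset M\widehat\otimes Z$ keep this form when tensored with a Banach space. So Step 2, with Hahn–Banach for the converse, shows that $M$ is topologically flat if and only if continuous module maps into $M'$ extend across all admissible pairs of right modules. This is [11, Theorem 3.12, (i) ⇔ (vi)]. The other conditions in that theorem restate (vi) in terms of Ext.

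## 4. Köthe co-echelon algebras

Now let $\mathsf C$ be the class of complete barrelled DF-spaces. Let $I$ be a countable set, and let $V=(v_n)$ be a decreasing sequence of weights $I\to(0,\infty]$ such that:

- for each $i\in I$, some $v_n(i)$ is finite;
- for each $n$, there are $m\ge n$ and $C\ge1$ with $v_m\le Cv_n^2$.

For $1\le p\le\infty$, the space $k_p(V)$ is the inductive limit of the Banach spaces $\{a:av_n\in\ell_p\}$, where $0\cdot\infty=0$. The space $k_0(V)$ is defined in the same way with $c_0$.

These are barrelled DF-spaces, complete for $p\ge1$ [1, Theorem 2.3], and this does not depend on the second condition on $V$. That condition makes them algebras with jointly continuous coordinatewise multiplication [2, Proposition 2.1]. As in [11], $k_0(V)$ is called topologically amenable if its completion is.

**Theorem B** ([11, Theorems 4.4 and 4.5]). *Put $r=p$ if $1\le p\le\infty$, and $r=\infty$ if $p=0$. Then $k_p(V)$ is topologically amenable if and only if $v_n\in\ell_r$ for some $n$.*

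For $1\le p<\infty$, this condition says that $k_p(V)$ is unital. Theorem 4.4 of [11] lists further conditions, whose equivalence with unitality is quoted there from earlier work of Bonet–Domański and of Piszczek.

*Proof.* Put $A=k_p(V)$. Continuous actions on complete spaces and continuous bilinear forms extend uniquely from $A$ to its completion. So by Theorem A it suffices to test (J) on $A$ itself.

**Necessity.** Suppose that no $v_n$ lies in $\ell_r$. Choose finitely supported $w_n\colon I\to[0,\infty)$ with $w_n\le v_n$ and $\|w_n\|_r\ge n$. Put $w=\sup_nw_n$. Then $w\notin\ell_r$, while for each $n$ there is a constant $C_n$ with
$$w\le\max(w_1,\dots,w_{n-1},v_n)\le C_nv_n.$$
Thus $w$ is finite, and $y\mapsto\sum_iw(i)y(i)$ is continuous on $k_1(V)$.

Let $r'$ be the exponent conjugate to $r$. Put $u_n=\min(v_n,1)$ and $X=k_{r'}((u_n))$. Given $n$, take $m$ and $C$ as above. Then $v_m\le C\min(v_n^2,v_n)=Cv_nu_n$, and Hölder's inequality gives
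$$\|axv_m\|_1\le C\,\|av_n\|_r\,\|xu_n\|_{r'}.$$
Hence multiplication $A\times X\to k_1(V)$ is separately continuous, and so continuous by Lemma 1. Since $k_1(V)\subset X$ continuously, $X$ is a bimodule with multiplication on the left and the zero action on the right. The form
$$D(a,x)=\sum_iw(i)a(i)x(i)$$
is continuous and satisfies (1).

Suppose that $D(a,x)=h(ax)$ for some $h\in X'$. Taking $a=x=e_i$, the $i$th unit vector, gives $h(e_i)=w(i)$. But $\ell_{r'}\subset X$ continuously, because $u_1\le1$. Hence $|\sum_i w(i)x(i)|\le K\|x\|_{r'}$ for some $K$ and all finitely supported $x$. This forces $w\in\ell_r$, a contradiction. So $D$ is not inner.

**Sufficiency.** Suppose that $v_n\in\ell_r$. As in [11, Theorem 4.5], we use a dense commutative C\*-algebra. Let $B=\ell_\infty(I)$ if $p=\infty$, and $B=c_0(I)$ otherwise. Then $B\subset A$ continuously. For $p\ne\infty$, $B$ is dense because the finitely supported sequences are. For $p=\infty$, density follows by letting $N\to\infty$ in
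$$|a-a\,1_{\{|a|\le N\}}|\le|a|^2/N,$$
since $a^2\in A$ whenever $a\in A$.

Let $D\colon A\to X'$ be a continuous derivation. Choose a continuous seminorm $s$ on $X$ with $|D(b,x)|\le\|b\|s(x)$ for $b\in B$. The seminorm
$$t(x)=\sup\{s(bxc):b,c\in B_+,\ \|b\|,\|c\|\le1\}$$
dominates $s$. It is continuous because the unit ball of $B_+$ is bounded in $A_+$ and the actions are jointly continuous. The Hausdorff completion of $(X,t)$ is a Banach $B$-bimodule, and $D$ induces a bounded derivation from $B$ into its dual.

By Johnson's theorem, every bounded derivation from a commutative C\*-algebra into a dual Banach bimodule is inner ([7]; see [5, Theorem 5.6.2]). Thus some $h\in X'$ satisfies $D(b,x)=h([b,x])$ for all $b\in B$ and $x\in X$. By density, this holds for all $b\in A$. ∎
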